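\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ques}[theorem]{Question}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\eps}{\varepsilon}
\newcommand{\dchi}{\delta_{\chi}}
\newcommand{\dhom}{\delta_{\mathrm{hom}}}
\newcommand{\dB}{\delta_{\mathrm{B}}}
\newcommand{\dVC}{\delta_{\mathrm{VC}}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}

\title{Near-blowup structure and bounded VC-dimension\\ below the chromatic threshold}
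\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The chromatic, homomorphism, VC-dimension and blowup thresholds of a graph $H$ measure the minimum degree at which four kinds of bounded structure appear in $H$-free graphs. Gishboliner, Huang and Liu conjectured that the VC-dimension threshold is always at least the chromatic threshold, and proved this for two of the three possible values of the chromatic threshold.

We disprove the conjecture for every chromatic number $r\ge3$. We construct a connected $r$-chromatic graph $H$ whose chromatic threshold is the Tur\'an density $\frac{r-2}{r-1}$ and whose VC-dimension threshold is strictly smaller. The reason is structural. Even somewhat below the Tur\'an density, every maximal $H$-free graph is a blowup of a bounded graph together with a set of edges containing no large biclique.

As a consequence, the VC-dimension threshold is incomparable with both the chromatic and the homomorphism threshold. This settles which inequalities between two of the four thresholds hold for all graphs.
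\end{abstract}

\section{Introduction}

\subsection{Background and related work}

Forbidding a graph $H$ and imposing a linear minimum degree often forces a graph to have a description of bounded size. How large the degree must be depends on the kind of description that is wanted, and four kinds have been studied in depth. Each of the following thresholds is the infimum of all $\alpha>0$ for which there is a constant $C=C(H,\alpha)$ such that the stated conclusion holds for every $H$-free graph $G$ with $\delta(G)\ge\alpha|V(G)|$.
\begin{itemize}
\item The \emph{chromatic threshold} $\dchi(H)$: the chromatic number of $G$ is at most $C$.
\item The \emph{homomorphism threshold} $\dhom(H)$: there is a homomorphism from $G$ to an $H$-free graph on at most $C$ vertices.
\item The \emph{VC-dimension threshold} $\dVC(H)$: if $G$ is maximal $H$-free, then its VC-dimension is at most $C$.
\item The \emph{blowup threshold} $\dB(H)$: if $G$ is maximal $H$-free, then it is a blowup of a graph on at most $C$ vertices.
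\end{itemize}
A set $T\subseteq V(G)$ is \emph{shattered} if each of its subsets has the form $N(u)\cap T$, and the \emph{VC-dimension} of $G$ is the largest size of a shattered set. The definitions and the Erd\H{o}s--Stone theorem~\cite{ErdosStone} give, for $\chi(H)=r\ge3$,
\begin{equation}\label{eq:hierarchy}
\dchi(H)\le\dhom(H)\le\dB(H)\le\frac{r-2}{r-1}
\qquad\text{and}\qquad
\dVC(H)\le\dB(H).
\end{equation}

The chromatic threshold goes back to Erd\H{o}s and Simonovits~\cite{ES73}. Allen, B\"ottcher, Griffiths, Kohayakawa and Morris~\cite{ABGKM} determined it for all graphs, showing that it equals one of $\frac{r-3}{r-2}$, $\frac{2r-5}{2r-3}$ and $\frac{r-2}{r-1}$. The homomorphism threshold arose from a question of Thomassen~\cite{Thomassen}. Sankar~\cite{Sankar} showed that it can exceed $\dchi$, and Wang, Wang and Xu~\cite{WWX} showed that it lies strictly below $\dB$ for odd cycles of length at least five. The remaining two thresholds were introduced by Huang, Liu, Rong and Xu~\cite{HLRX}. Huang, Liu and Rong~\cite{HLR} proved that $\dB$ is positive on non-bipartite graphs and is not monotone. Gishboliner, Huang and Liu~\cite{GHL} proved that the four thresholds are pairwise distinct. The survey~\cite{Survey} describes these developments.

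The inequalities~\eqref{eq:hierarchy} do not say where $\dVC$ stands relative to $\dchi$ and $\dhom$. This question bears on a standard method of the subject. Since the work of {\L}uczak and Thomass\'e~\cite{LT}, one route to an upper bound has been to bound the VC-dimension of dense maximal $H$-free graphs, and then to turn the resulting almost homogeneous partition into a colouring, a homomorphism or a blowup; see also~\cite{LSSX,HLRX}. The following conjecture says that the first step of this route can only succeed at densities where the chromatic number is already bounded.

\begin{conj}[Gishboliner, Huang and Liu~\cite{GHL}]\label{conj:GHL}
Every graph $H$ satisfies $\dchi(H)\le\dVC(H)$.
\end{conj}

They proved the conjecture whenever $\dchi(H)$ takes one of its two smaller values, and their computation of $\dVC$ confirms it for all complete tripartite graphs. The case $\dchi(H)=\frac{r-2}{r-1}$ remained open.

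\subsection{Our contributions}

\paragraph{The conjecture is false.}
Our main result gives a counterexample for each chromatic number.

\begin{theorem}\label{thm:main}
For every $r\ge3$ there is a connected graph $H$ with $\chi(H)=r$ and
\[
\dVC(H)<\dchi(H)=\dhom(H)=\dB(H)=\frac{r-2}{r-1}.
\]
\end{theorem}

\paragraph{Near-blowup structure.}
We prove considerably more than a bound on the VC-dimension. Call a partition of $V(G)$ into \emph{cells} an \emph{$s$-template} if the following holds for all cells $X,Y$, distinct or not: if $G$ contains a copy of $K_{s,s}$ with one side in $X$ and the other in $Y$, then $X\ne Y$ and $X$ is complete to $Y$.

\begin{theorem}\label{thm:structure}
For every $r\ge3$, the graph $H$ in Theorem~\ref{thm:main} can be chosen so that, for some $\eps>0$ and some integers $s,C$, every maximal $H$-free graph $G$ with
\[
\delta(G)\ge\Bigl(\frac{r-2}{r-1}-\eps\Bigr)|V(G)|
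\]
has an $s$-template with at most $C$ cells.
\end{theorem}

The complete pairs of cells form a blowup of a graph on at most $C$ vertices, and the remaining edges contain no $K_{Cs,Cs}$. So below the chromatic threshold of $H$ there is a range of densities in which every maximal $H$-free graph is a bounded blowup up to a biclique-free error. In the same range the chromatic number is unbounded.

\paragraph{The hierarchy of thresholds.}
Theorem~\ref{thm:main} decides the last open comparisons among the four parameters.

\begin{cor}\label{cor:hierarchy}
Among the inequalities between two of $\dchi,\dhom,\dVC,\dB$, the only ones valid for all graphs are those implied by~\eqref{eq:hierarchy}. In particular, $\dVC$ is incomparable with $\dchi$ and with $\dhom$.
\end{cor}

\subsection{Overview of the proofs}

We describe the case $r=3$. A dense $H$-free graph $G$ is then close to a complete bipartite graph with parts $V_1,V_2$, and the edges inside the parts decide whether $H$ can be embedded.

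\medskip\noindent\textbf{One obstruction and two embeddings.}
The graph $H$ is built so that deleting any independent set leaves a $4$-cycle. This gives $\dchi(H)=\frac12$. At the same time, $H$ has two undemanding embeddings into $G$. The first needs many disjoint edges inside $V_1$ and only two inside $V_2$. The second needs many disjoint edges inside $V_1$ and one $4$-cycle, each of whose vertices has many neighbours in $V_2$.

\medskip\noindent\textbf{Filling in a missing edge.}
We split $G$ into cells according to the neighbourhoods in a bounded set. Suppose that two cells span a large biclique and also a non-edge $xy$, where $y\in V_2$. By maximality, $G+xy$ contains $H$. Since the first embedding is unavailable, $V_2$ becomes independent after we remove a few vertices that have many neighbours in $V_2$. The copy of $H$ must then contain a $4$-cycle that is suitable for the second embedding. This is a contradiction unless $G$ has almost no edges to spare inside its parts. In that case the position of the copy is nearly forced, and we use the biclique to rebuild it without the edge $xy$.

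\medskip\noindent\textbf{Earlier ideas.}
Two ingredients of $H$ are adapted from the non-monotonicity example of Huang, Liu and Rong~\cite{HLR}. Our locks are enlarged versions of their six-vertex graph, and the use of spare cliques to lower a threshold follows their passage from that graph to its disjoint union with a triangle. The strategy of combining stability with maximality to complete the pairs between parts appears in~\cite{HLR,GHL}.

\subsection{Organization of the paper}

Section~\ref{sec:construction} defines $H$ and computes its chromatic threshold. Section~\ref{sec:structure} proves Theorem~\ref{thm:structure}. Section~\ref{sec:main} deduces Theorem~\ref{thm:main} and Corollary~\ref{cor:hierarchy}, and Section~\ref{sec:remarks} lists open problems.

\section{The construction}\label{sec:construction}

Throughout the paper we fix $r\ge3$ and put
\[
q:=r-1,\qquad \mu:=4q^2,\qquad t:=10\mu .
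\]

\begin{definition}\label{def:H}
Start with two disjoint complete $q$-partite graphs $S^1,S^2$, called \emph{spines}. The classes $S^a_1,\dots,S^a_q$ of $S^a$ have size $t$. An \emph{$(a,g)$-port} is an independent set of $t$ new vertices, each joined to every vertex of $S^a\setminus S^a_g$. The graph $H$ is obtained by adding the following pieces, which are pairwise disjoint.
\begin{itemize}
\item \textbf{Locks.} For each $a\in\{1,2\}$ and $g\in\{2,\dots,q\}$, add an $(a,g)$-port $P$ and two disjoint copies $Q_1,Q_2$ of $K_q$, and join $Q_1\cup Q_2$ completely to $P$. We call $(Q_1,Q_2,P)$ the \emph{$(a,g)$-lock}.
\item \textbf{The hinge.} Add a $4$-cycle $w_1w_2w_3w_4$, called the \emph{hinge}. For each $g\in\{2,\dots,q\}$, join each of $w_1,w_3$ completely to a $(1,g)$-port of its own, and each of $w_2,w_4$ completely to a $(2,g)$-port of its own.
\item \textbf{Spares.} Add $\mu-4(q-1)$ copies of $K_r$. For each of them, add a \emph{link vertex} adjacent to one vertex of the copy and to one vertex of $S^1_1$.
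\end{itemize}
\end{definition}

The graph $H$ is connected. Each clique $Q_1,Q_2$ of a lock forms a $K_r$ with a vertex of the port, and we choose different port vertices for the two cliques. Together with the spares, this gives $\mu$ vertex-disjoint copies of $K_r$, which we call the \emph{marked cliques}. They avoid the spines and the hinge.

We have $\chi(H)=r$. Indeed, give colour $g$ to $S^a_g$ and to all $(a,g)$-ports, and colour the two cliques of the $(a,g)$-lock from $[r]\setminus\{g\}$. Give colour $1$ to $w_1,w_3$ and colour $r$ to $w_2,w_4$. Colour the spares properly, and finally colour the link vertices, which have degree two.

\begin{lemma}\label{lem:C4}
Deleting any $q-1$ independent sets from $H$ leaves a graph that contains a $4$-cycle.
\end{lemma}

\begin{proof}
Let $M$ be the remaining graph, and suppose that it has no $4$-cycle. Fix $a\in\{1,2\}$. An independent set meets at most one class of $S^a$, so some class $S^a_{g_0}$ lies entirely in $M$. At most one vertex of $M$ is complete to $S^a_{g_0}$. Hence each class $S^a_g$ with $g\ne g_0$ meets a deleted set, and we may label the deleted sets as $I_g$, $g\ne g_0$, so that $I_g$ meets $S^a_g$.

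A vertex of an $(a,g)$-port has a neighbour in $I_{g'}$ for every $g'\notin\{g,g_0\}$. So every $(a,g_0)$-port lies in $M$. For $g\ne g_0$, an $(a,g)$-port has at most one vertex in $M$, and therefore meets $I_g$.

Suppose that $g_0\ne1$. The port of the $(a,g_0)$-lock lies in $M$. Each of its two cliques has $q$ vertices, and so has a vertex in $M$. This gives a $4$-cycle in $M$. Thus $g_0=1$ for both spines. But then each hinge vertex has a neighbour in every deleted set, so the hinge lies in $M$, a contradiction.
\end{proof}

The next argument is the standard one for the largest value of the chromatic threshold; see~\cite{ABGKM}.

\begin{prop}\label{prop:chi}
We have $\dchi(H)=\dhom(H)=\dB(H)=1-\frac1q$.
\end{prop}

\begin{proof}
By Erd\H{o}s~\cite{Erdos59}, there are graphs of girth at least five and arbitrarily large chromatic number. Place such a graph inside one part of a balanced complete $q$-partite graph. The result has minimum degree at least $1-\frac1q$ times its order. Deleting the other $q-1$ parts leaves no $4$-cycle, so it is $H$-free by Lemma~\ref{lem:C4}. Hence $\dchi(H)\ge1-\frac1q$, and~\eqref{eq:hierarchy} gives the rest.
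\end{proof}

\section{Proof of the structure theorem}\label{sec:structure}

Put $h:=|V(H)|$ and $s:=2h$, and note that $h\ge t+2\mu$. Choose constants
\[
0<1/n_0\ll\eps\ll\gamma\ll\theta\ll\eta\ll1/h,
\]
each sufficiently small in terms of those to its right. Let $G$ be a maximal $H$-free graph on $n$ vertices with $\delta(G)\ge(1-\frac1q-\eps)n$. The partition into singletons is an $s$-template, so we may assume that $n\ge n_0$.

\subsection{Stability and pins}

Choose a partition $V(G)=V_1\cup\dots\cup V_q$ that minimizes the number of edges inside the parts. We call these edges \emph{inner}. The Erd\H{o}s--Simonovits stability theorem~\cite{Simonovits} states that an $n$-vertex $H$-free graph with at least $(1-\frac1q-o(1))\frac{n^2}2$ edges can be made $q$-partite by deleting $o(n^2)$ edges. So there are at most $\gamma^2n^2/2$ inner edges.

Let $d^*(z)$ be the number of inner edges at $z$. Call $z$ \emph{typical} if $d^*(z)\le\gamma n$, \emph{tame} if $d^*(z)<\theta n$, and \emph{wild} otherwise. Typical vertices are tame, and all but at most $\gamma n$ vertices are typical.

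\begin{fact}\label{fact:basic}
The following hold.
\begin{enumerate}[(a)]
\item Every part satisfies $n/q-2q\gamma n\le|V_\ell|\le n/q+2\gamma n$.
\item A vertex $z$ has at most $d^*(z)+3q\gamma n$ non-neighbours outside its own part. This is at most $4q\gamma n$ if $z$ is typical, and at most $2\theta n$ if $z$ is tame.
\item A vertex $z$ has at least $d^*(z)$ neighbours in every part, and at least $0.49n/q$ neighbours in every part other than its own.
\item Let $U\subseteq V_\ell$, and let $A$ be a set of at most $h$ vertices outside $V_\ell$. Suppose that $|U|\ge\theta n$ and all vertices of $A$ are typical, or that $|U|\ge\eta n$ and all vertices of $A$ are tame. Then more than $3h$ typical vertices of $U$ are complete to $A$.
\end{enumerate}
\end{fact}

\begin{proof}
Every vertex has at most $n/q+\eps n$ non-neighbours, counting itself. A part with more than $\gamma n$ vertices contains a typical vertex, which gives the upper bound in (a). The lower bound follows by summing over the other parts. For (b), note that $z\in V_\ell$ has $|V_\ell|-d^*(z)$ non-neighbours in $V_\ell$, and use (a).

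The first statement in (c) holds because moving $z$ to another part cannot decrease the number of inner edges. By (b), a vertex $z\notin V_\ell$ also has at least $|V_\ell|-d^*(z)-3q\gamma n$ neighbours in $V_\ell$. Averaging the two bounds gives the second statement. Finally, (d) follows from (b).
\end{proof}

When we choose vertices \emph{greedily}, we choose typical vertices one at a time by Fact~\ref{fact:basic}(d). In doing so we can always avoid a given set of at most $2h$ vertices. This set will consist of the vertices already used and those reserved for later.

\begin{definition}
A \emph{pin} is either a single wild vertex, or an inner edge both of whose ends are tame. We regard a pin $\pi$ as a set of vertices, and write $N(\pi)$ for its common neighbourhood.
\end{definition}

Each pin lies in one part, and every inner edge contains a pin.

\begin{fact}\label{fact:pins}
The following hold. In (b) and (c), the added vertices can be chosen to avoid any given $2h$ vertices.
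\begin{enumerate}[(a)]
\item Among any three pins outside $V_\ell$, some two have at least $n/(10q)$ common neighbours in $V_\ell$.
\item Every pin extends to a copy of $K_r$ that has a tame vertex in every part.
\item Let $\pi$ be a pin that is a wild vertex or lies outside $V_\ell$, and let $P\subseteq N(\pi)\cap V_\ell$ be a set of $t$ typical vertices. Then $\pi$ extends to a copy of $K_q$ that is complete to $P$.
\end{enumerate}
\end{fact}

\begin{proof}
By Fact~\ref{fact:basic}, a pin outside $V_\ell$ has at least $0.49n/q$ common neighbours in $V_\ell$, while $|V_\ell|\le1.01n/q$. Inclusion--exclusion gives (a).

A wild vertex has at least $\theta n$ neighbours in every part. For (b) we greedily add one of these neighbours from each part, and for (c) one from each part other than $V_\ell$. If the pin is an edge, we do the same but skip the part that contains it.
\end{proof}

\subsection{Two ways to embed \texorpdfstring{$H$}{H}}

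Call a vertex \emph{broad} if it has at least $s$ typical neighbours in each of $V_2,\dots,V_q$. By Fact~\ref{fact:basic}(c), all vertices of $V_1$ and all wild vertices are broad.

A \emph{seed} consists of pairwise disjoint sets $Q_1,Q_2,P,Z_2,\dots,Z_q\subseteq V(G)$ such that
\begin{itemize}
\item $Q_1$ and $Q_2$ are cliques of size $q$, both complete to $P$, and $|P|=t$;
\item each $Z_\ell$ is a set of $t$ tame vertices of $V_\ell$, and $P,Z_2,\dots,Z_q$ are pairwise complete.
\end{itemize}
If $Q_1,Q_2,P$ satisfy the first condition and $P$ consists of tame vertices of $V_1$, then they can be completed to a seed by choosing the sets $Z_\ell$ greedily.

\begin{lemma}\label{lem:embed}
The graph $G$ contains neither of the following.
\begin{enumerate}[(i)]
\item A seed and $\mu-2$ disjoint pins avoiding it, at least $4q-3$ of which lie in $V_1$.
\item A $4$-cycle of broad vertices and $\mu$ disjoint pins avoiding it, at least $4q-3$ of which lie in $V_1$.
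\end{enumerate}
\end{lemma}

\begin{proof}
In each case we embed $H$ in $G$, keeping the pins in reserve until they are needed. We begin with the spines, the hinge and the ports of the hinge.

In case (i), the seed provides the $(2,2)$-lock. It also provides the classes $S^2_1:=Z_2$ and $S^2_g:=Z_g$ for $g\ge3$. We place $S^2_2$ in $V_1$, and $S^1_g$ in $V_g$ for every $g$. We place $w_1,w_3$ in $V_1$ and $w_2,w_4$ in $V_2$. Each $(a,g)$-port of the hinge goes into the part that contains $S^a_g$. All edges required at this stage, apart from those of the seed, join tame vertices in different parts. So these choices can be made greedily.

In case (ii), the given $4$-cycle is the hinge. For each hinge vertex and each $g\ge2$, we choose the corresponding port among its typical neighbours in $V_g$. This is possible because $s\ge h+2\mu$. We then choose $S^a_g\subseteq V_g$ greedily for all $a$ and $g$.

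In both cases the spines now consist of tame vertices, and $S^1_1\subseteq V_1$. Moreover, if the $(a,g)$-lock has not yet been embedded, then $S^a_g$ lies in a part $V_\ell$ with $\ell\ne1$. We embed these locks one at a time, using two pins from $V_1$ for each. There are at most $2q-2$ of them, so at least three unused pins in $V_1$ are available at every step. By Fact~\ref{fact:pins}(a), two of these pins have at least $n/(10q)$ common neighbours in $V_\ell$. We choose the port greedily among these common neighbours, so that it is complete to $S^a\setminus S^a_g$. Fact~\ref{fact:pins}(c) then extends the two pins to the two cliques of the lock.

Exactly $\mu-4(q-1)$ pins remain. By Fact~\ref{fact:pins}(b), each extends to a spare that has a tame vertex in $V_1$. We choose the link vertex greedily in $V_2$, adjacent to this vertex and to the required vertex of $S^1_1$. This completes a copy of $H$, a contradiction.
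\end{proof}

\subsection{The cells}

Let $\cP$ consist of all wild vertices together with a maximum matching of inner edges with tame ends. In each part, $\cP$ is a largest family of disjoint pins. Moreover, every inner edge meets a member of $\cP$.

Suppose that $x,y$ are non-adjacent vertices in different parts. By maximality, $G+xy$ contains a copy of $H$. Each marked clique of this copy has two vertices in a common part, and these form an inner edge of $G$. Thus
\begin{equation}\label{eq:marked}
\text{each of the $\mu$ marked cliques of such a copy contains a pin.}
\end{equation}

If $|\cP|<\mu$, it follows that the parts are pairwise complete. Let $K$ be the union of the pins in $\cP$. Then the singletons of $K$ and the independent sets $V_\ell\setminus K$ form an $s$-template with at most $2\mu+q$ cells, and we are done. So assume that $|\cP|\ge\mu$, and label the parts so that $V_1$ contains at least $\mu/q=4q$ members of $\cP$.

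Let $E$ be the set of pins that are edges and lie outside $V_1$.

\begin{claim}\label{cl:few}
The following hold.
\begin{enumerate}[(a)]
\item Any two pins of $\cP$ have fewer than $\theta n$ common neighbours in $V_1$.
\item A family of disjoint pins has at most two members outside $V_1$.
\item The set $E$ contains no two disjoint edges. If $E\ne\varnothing$, then every wild vertex has fewer than $5\theta n$ neighbours in $V_1$.
\end{enumerate}
\end{claim}

\begin{poc}
Suppose that $\pi_1,\pi_2\in\cP$ violate (a). Neither is an edge inside $V_1$, since a tame vertex of $V_1$ has fewer than $\theta n$ neighbours there. Reserve $\mu-2$ further pins of $\cP$, at least $4q-3$ of them in $V_1$. Choose a set $P$ of $t$ typical common neighbours of $\pi_1,\pi_2$ in $V_1$, avoiding the reserved pins. By Fact~\ref{fact:pins}(c), the pins $\pi_1,\pi_2$ extend to disjoint copies of $K_q$ that are complete to $P$. Completing these to a seed contradicts Lemma~\ref{lem:embed}(i).

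By (a) and Fact~\ref{fact:pins}(a), at most two members of $\cP$ lie outside $V_1$. This gives (b).

For (c), note that $\cP$ contains a maximum matching of $E$, and that $|V_1\setminus N(\pi)|\le4\theta n$ for every $\pi\in E$. Both statements now follow from (a).
\end{poc}

Since $\mu-4\ge4q-3$, Claim~\ref{cl:few}(b) makes the conditions about $V_1$ in Lemma~\ref{lem:embed} automatic. From now on we use the lemma in the following form.
\begin{enumerate}[label=(\Alph*)]
\item\label{A} No seed is avoided by $\mu-2$ disjoint pins.
\item\label{B} No $4$-cycle of broad vertices is avoided by $\mu$ disjoint pins.
\end{enumerate}

If $|\cP|\le\mu+3$, let $K$ be the union of all pins in $\cP$. Otherwise, let $K$ be the union of those that lie outside $V_1$. In both cases $|K|\le2\mu+6$, and $K$ meets every inner edge outside $V_1$. In particular, all vertices outside $V_1\cup K$ are typical.

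The \emph{cells} are the singletons of $K$, together with the sets obtained by splitting each $V_\ell\setminus K$ according to the neighbourhood in $K$. There are at most $2\mu+6+q2^{2\mu+6}$ cells. We show that they form an $s$-template.

A singleton cell cannot contain a side of $K_{s,s}$, and $V_\ell\setminus K$ is independent for $\ell\ge2$. Also $G[V_1]$ contains no $K_{s,s}$. Otherwise it would contain a $4$-cycle and $\mu$ disjoint inner edges avoiding that cycle, contrary to \ref{B}. It therefore remains to prove the following lemma.

\begin{lemma}\label{lem:complete}
Let $X\subseteq V_i\setminus K$ and $Y\subseteq V_j\setminus K$ be cells, where $i\ne j$ and $j\ne1$. If $G$ contains a copy of $K_{s,s}$ with one side in $X$ and the other in $Y$, then $X$ is complete to $Y$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:complete}}

Suppose that $x\in X$ and $y\in Y$ are not adjacent. Fix a copy of $H$ in $G+xy$, and identify $H$ with this copy. Every edge of $H$ other than $xy$ is an edge of $G$. We write $N_H$ for neighbourhoods in the copy and $N$ for neighbourhoods in $G$.

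Let $u\in\{x,y\}$, and let $V_\ell$ be the part containing $u$. No vertex outside the copy is complete to $N_H(u)$ in $G$, since it could replace $u$ and give a copy of $H$ in $G$. Hence
\begin{equation}\label{eq:irreplaceable}
\sum_{z\in N_H(u)}|V_\ell\setminus N(z)|\ge|V_\ell|-h.
\end{equation}

\begin{claim}\label{cl:D}
There is a set $D$, consisting of all wild vertices and at most one further vertex $c$, with the following properties. Here $W:=V_1\cup D$.
\begin{enumerate}[(a)]
\item If $c$ is present, then it is a tame vertex of $K\cap V_j$ and is complete to $Y$.
\item For every $\ell\ge2$, the set $V_\ell\setminus D$ is independent in $G+xy$.
\item Every vertex of $W$ is broad, and $y\notin W$.
\item Any two vertices of $D$ have fewer than $5\theta n$ common neighbours in $V_1$.
\end{enumerate}
\end{claim}

\begin{poc}
If $E=\varnothing$, let $D$ be the set of wild vertices. Suppose that $E\ne\varnothing$. By~\eqref{eq:irreplaceable} and Fact~\ref{fact:basic}(b), some $c\in N_H(y)$ lies in $V_j$ or satisfies $d^*(c)\ge\eta n$. In either case $c$ has at least $\eta n$ neighbours in $V_1$, by Fact~\ref{fact:basic}(c). So Claim~\ref{cl:few}(c) shows that $c$ is tame, and therefore $c\in V_j$.

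Now $cy$ is an inner edge and $y\notin K$. Hence $c\in K$, and $c$ is complete to the cell $Y$. The edges from $c$ to $Y$ belong to $E$, and there are at least $s\ge3$ of them. As $E$ contains no two disjoint edges, every edge of $E$ contains $c$. Let $D$ consist of $c$ and the wild vertices.

In both cases (a) holds, and $D$ meets every inner edge outside $V_1$. This gives (b), because $x$ and $y$ lie in different parts. The vertex $c$, if present, is broad by (a) and Fact~\ref{fact:basic}(c). The vertex $y$ is typical and lies outside $V_1\cup K$, so $y\notin W$. Finally, (d) follows from parts (a) and (c) of Claim~\ref{cl:few}.
\end{poc}

Since $y\notin W$, every edge of $H$ with both ends in $W$ is an edge of $G$.

By Lemma~\ref{lem:C4} and Claim~\ref{cl:D}(b), the copy $H$ contains a $4$-cycle inside $W$. This is a $4$-cycle of broad vertices in $G$, and it meets at most four pins of $\cP$. So \ref{B} gives $|\cP|\le\mu+3$. Consequently $K$ meets every inner edge, $D\subseteq K$, and all vertices outside $K$ are typical.

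\begin{claim}\label{cl:i=1}
We have $i=1$.
\end{claim}

\begin{poc}
Suppose that $i\ne1$, and let $T:=D\cap(N_H(x)\cup N_H(y))$. By Claim~\ref{cl:D}(b), a vertex of $N_H(x)\setminus D$ lies outside $V_i$. It is tame, so it has at most $2\theta n$ non-neighbours in $V_i$. The same holds for $y$ and $V_j$. Thus~\eqref{eq:irreplaceable} gives
\[
\sum_{z\in T}\bigl(|V_i\setminus N(z)|+|V_j\setminus N(z)|\bigr)\ge|V_i|+|V_j|-2h-4h\theta n.
\]
Every vertex $z$ has at most $n/q+\eps n\le|V_1|+3q\gamma n$ non-neighbours in total, so
\[
|N(z)\cap V_1|\ge|V_i\setminus N(z)|+|V_j\setminus N(z)|-3q\gamma n.
\]
It follows that $\sum_{z\in T}|N(z)\cap V_1|\ge1.9n/q$. On the other hand, Claim~\ref{cl:D}(d) and inclusion--exclusion bound this sum by $|V_1|+5h^2\theta n\le1.1n/q$, a contradiction.
\end{poc}

We next locate the spines. Two vertices outside $K$ that are adjacent in $H$ lie in different parts. Since $t>|K|$, each of the $q$ classes of a spine has a vertex outside $K$. Hence, for each $a\in\{1,2\}$, there is a permutation $\sigma_a$ of $[q]$ such that
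\begin{equation}\label{eq:orientation}
\text{all vertices outside $K$ in $S^a_g$, or in an $(a,g)$-port, lie in $V_{\sigma_a(g)}$.}
\end{equation}

\medskip\noindent\textbf{Case 1: $\sigma_1(1)=\sigma_2(1)=1$.}
By~\eqref{eq:orientation}, each hinge vertex is adjacent in $H$ to a vertex of $V_\ell\setminus K$ for every $\ell\ge2$. Claim~\ref{cl:D}(b) then shows that the hinge lies in $W$. So the hinge is a $4$-cycle of broad vertices in $G$. By~\eqref{eq:marked}, it is avoided by $\mu$ disjoint pins. This contradicts \ref{B}.

\medskip\noindent\textbf{Case 2: $\sigma_a(g)=1$ for some $a\in\{1,2\}$ and $g\ge2$.}
Let $(Q_1,Q_2,P)$ be the $(a,g)$-lock, and put $Z:=S^a\setminus S^a_g$. Then $P\setminus K\subseteq V_1$, while $Z\setminus K$ avoids $V_1$. By~\eqref{eq:marked}, the marked cliques outside this lock give a family $\cQ$ of $\mu-2$ disjoint pins avoiding $Q_1\cup Q_2\cup P\cup S^a$. Each of $Q_1,Q_2$ has $q$ vertices, so by Claim~\ref{cl:D}(b) there are vertices
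\[
z_1\in Q_1\cap W\qquad\text{and}\qquad z_2\in Q_2\cap W.
\]

Call a vertex of $P\cup Z$ a \emph{defect} if it is wild, or if it does not lie in the part that~\eqref{eq:orientation} assigns to its port or class. All defects belong to $K$.

\begin{claim}\label{cl:defect}
There is at most one defect.
\end{claim}

\begin{poc}
A wild defect is itself a pin. A tame defect lies in the part assigned to some class of $S^a$ to which it is complete in $H$. So it forms a pin with each of the at least $t-|K|\ge2$ vertices of that class outside $K$. Two defects would therefore give two disjoint pins inside $(P\cap K)\cup S^a$.

Now choose distinct $p,p'\in P\setminus K$. The cycle $z_1pz_2p'$ lies in $W$, so it is a $4$-cycle of broad vertices in $G$. It is avoided by the two new pins and by those of $\cQ$. This contradicts \ref{B}.
\end{poc}

We finish by finding a seed that avoids $\cQ$, which contradicts \ref{A}. Recall that $x\in V_1\setminus K$ by Claim~\ref{cl:i=1}.

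\medskip\noindent\textbf{Subcase 2.1: $x\notin P$.}
We have $x\notin Z$, because $Z\setminus K$ avoids $V_1$. We also have $x\notin Q_1\cup Q_2$, because otherwise $x$ and a vertex of $P\setminus K$ would form an inner edge that avoids $K$. So every edge of $H$ inside $Q_1\cup Q_2\cup P\cup Z$ is an edge of $G$.

If $Z$ contains no defect, then $Q_1,Q_2,P$ and the classes of $Z$ form a seed avoiding $\cQ$. If $Z$ contains a defect, then $P$ contains none, by Claim~\ref{cl:defect}. In that case $P$ consists of tame vertices of $V_1$, and we complete $Q_1,Q_2,P$ greedily to a seed avoiding $\cQ$.

\medskip\noindent\textbf{Subcase 2.2: $x\in P$.}
For $b\in\{1,2\}$, the edge $z_bx$ has both ends in $W$, so it is an edge of $G$. Moreover $z_b\in K$, since either $z_b\in D$ or $z_bx$ is an inner edge. Therefore $z_1$ and $z_2$ are complete to the cell $X$.

We now use the copy of $K_{s,s}$ between $X$ and $Y$. As $s\ge t+2\mu$, it contains a set $P'\subseteq X$ of size $t$ and a vertex $y'\in Y$ complete to $P'$, all avoiding $\cQ$. These vertices are typical. We extend each $z_b$ to a copy of $K_q$ that is complete to $P'$, as follows.
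\begin{itemize}
\item If $z_b$ is wild, apply Fact~\ref{fact:pins}(c) to $z_b$.
\item If $z_b=c$, apply Fact~\ref{fact:pins}(c) to the edge $cy'$. By Claim~\ref{cl:D}(a), this edge is a pin in $V_j$.
\item Otherwise $z_b$ is a tame vertex of $V_1$, and we greedily add one vertex from each of $V_2,\dots,V_q$.
\end{itemize}
The two cliques can be chosen disjoint from each other and from the pins of $\cQ$. Together with $P'$, they can be completed greedily to a seed avoiding $\cQ$.

\medskip
Every case leads to a contradiction. This proves Lemma~\ref{lem:complete}, and with it the assertion of Theorem~\ref{thm:structure} for the graph $H$ of Definition~\ref{def:H}.\qed

\section{Proof of the separation}\label{sec:main}

\begin{lemma}\label{lem:VC}
Let $s\ge2$. A graph that has an $s$-template with at most $C$ cells has VC-dimension less than $C(C+1)s$.
\end{lemma}

\begin{proof}
Otherwise some cell $X$ contains a shattered set $T_0$ of size $(C+1)s$. Fix $T\subseteq T_0$ of size $s$. For each $z\in T_0\setminus T$, choose a vertex $u_z$ with $N(u_z)\cap T_0=T\cup\{z\}$. These $Cs$ vertices are distinct and lie outside $T$, so some cell $Y$ contains $s$ of them. They form a copy of $K_{s,s}$ with $T$. Hence $Y\ne X$ and $Y$ is complete to $X$. But $u_z$ is not adjacent to any vertex of $T_0\setminus(T\cup\{z\})$, a contradiction.
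\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H$ be the graph of Definition~\ref{def:H}. It is connected and $r$-chromatic. Proposition~\ref{prop:chi} gives $\dchi(H)=\dhom(H)=\dB(H)=\frac{r-2}{r-1}$. The result of Section~\ref{sec:structure} and Lemma~\ref{lem:VC} give $\dVC(H)\le\frac{r-2}{r-1}-\eps$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hierarchy}]
Of the twelve possible inequalities, four follow from~\eqref{eq:hierarchy}. By~\cite{ABGKM,GHL} and~\eqref{eq:hierarchy},
\[
\dchi(K_{1,3,3})=\tfrac13,\qquad
\dhom(K_{1,3,3})=\tfrac37,\qquad
\dVC(K_{1,3,3})=\dB(K_{1,3,3})=\tfrac12 .
\]
This graph violates the five inequalities $\dhom\le\dchi$, $\dVC\le\dchi$, $\dVC\le\dhom$, $\dB\le\dchi$ and $\dB\le\dhom$. The remaining three are $\dchi\le\dVC$, $\dhom\le\dVC$ and $\dB\le\dVC$, and the graph in Theorem~\ref{thm:main} violates all of them.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

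Our proof does not determine $\dVC(H)$, and the gap $\eps$ that it gives is very small. This is because we repeatedly need a common neighbour for as many as $|V(H)|$ vertices. The general lower bound of Gishboliner, Huang and Liu~\cite{GHL} gives $\dVC(H)>\frac{r-3}{r-2}$, which leaves a wide range open.

\begin{ques}
What is the infimum of $\dVC(H)$ over all $3$-chromatic graphs $H$ with $\dchi(H)=\frac12$? Is it positive?
\end{ques}

Huang, Liu and Rong~\cite{HLR} asked which $3$-chromatic graphs have blowup threshold $\frac12$. Theorem~\ref{thm:structure} suggests dividing their question in two. For $r=3$, our graph has blowup threshold $\frac12$, yet just below this density only a biclique-free set of edges separates a maximal $H$-free graph from a bounded blowup. For $K_{1,3,3}$, in contrast, Lemma~\ref{lem:VC} shows that no such description is possible at any density below $\frac12$.

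\begin{ques}
Which graphs $H$ satisfy the conclusion of Theorem~\ref{thm:structure}? Are they exactly the graphs for which $\dVC(H)$ is smaller than the Tur\'an density of $H$?
\end{ques}

\end{document}
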